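\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lva}{\langle\!\langle}
\newcommand{\rva}{\rangle\!\rangle}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Varieties and explicit symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vishik's theorem that the existence of a zero-cycle
of odd degree on a projective variety is detected by a pure symbol in
$K^M_*/2$ of a purely transcendental extension of the ground field. The
recursive construction of the symbol is replaced by a closed formula, in which
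all entries but one are independent variables. Neither Chow groups nor the
Representation Theorem of Pfister are used.
\end{abstract}

\section{Introduction}

Norm-varieties translate the vanishing of a pure symbol in Milnor's K-theory
mod $p$ into the existence of a zero-cycle of degree prime to $p$. The proofs
of the Milnor and Bloch--Kato conjectures by Voevodsky and Rost
\cite{VoMil},\cite{VoZl},\cite{Ro} rest on this translation. Vishik
\cite[Theorem 1.1]{VPS} discovered that, for $p=2$, it can be reversed: once
sufficiently many variables are adjoined to the ground field, every projective
variety has a symbol. He applied this to the Balmer spectrum of Voevodsky
motives \cite{BSPS} and to numerically trivial cycles \cite{VPS},\cite{BP}.
Here we give a simpler proof of his theorem, which also provides a symbol of a
very special shape (see Theorem \ref{Main}).

\begin{thm}
To every projective variety $X$ over a field $k$ of characteristic not $2$ one
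can attach a field of rational functions $k(A)=k(A_1,\ldots,A_N)$ and a pure
symbol $\alpha=\{A_1,\ldots,A_r,f\}\in K^M_*(k(A))/2$ with the following
property. Whatever the extension $L/k$, the variety $X_L$ is $2$-isotropic if
and only if $\alpha|_{L(A)}=0$.
\end{thm}

The proof in \cite{VPS} has two steps. First, $X$ is replaced by a quadric, by
means of a theorem of Colliot-Th\'el\`ene and Levine \cite[Theorem 3]{CTL} on
linear systems. In both papers this theorem is obtained from a computation of
Chow groups. Second, the quadratic form is embedded into a Pfister form, one
coefficient at a time, over a tower of fields; this part goes back to
\cite{kerM}. Each floor of the tower requires the Representation Theorem of
Pfister, and the form has to be embedded into the new Pfister form before the
next entry of the symbol can be defined.

We keep the first step, and prove the theorem of Colliot-Th\'el\`ene and Levine
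by counting zeros on a curve. The main change is in the second step, where the
tower disappears. A linear embedding of a form $q=\sum a_ix_i^2$ into a Pfister
form is more than one needs: it is enough to send zeros to zeros. The quadratic
map $x\mapsto x\otimes x$ does this at once, thanks to the identity
$$
TS-T\bigl(S+T-q(x)\bigr)+T^2=T\,q(x),\qquad
S=\sum s_ix_i^2,\quad T=\sum t_ix_i^2.
$$
The left side is a quadratic form in $(x\otimes x,T)$ whose leading part is
$\la t_1,\ldots,t_n\ra\otimes\la s_1,\ldots,s_n\ra$. This part does not depend
on $q$ and lies in a generic Pfister form, so a single further entry completes
the symbol. Generic Pfister forms were used earlier by Hoffmann \cite{Ho}, in a
different way, to embed an anisotropic form into an anisotropic Pfister form
over a field extension.

Section \ref{two} contains the whole proof. The only result on quadratic forms
and K-theory quoted there is the classical Example \ref{Pf}, which the proof in
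\cite{VPS} needs as well. In Section \ref{three} we record what follows from
the shape of our symbol.

\section{The main theorem}
\label{two}

\begin{defi}
A variety over a field $K$ is {\it $2$-isotropic} if it has a zero-cycle of odd
degree, that is, a point over some finite extension of $K$ of odd degree.
Otherwise, it is {\it $2$-anisotropic}. We apply these terms to a quadratic
form, possibly degenerate, when they apply to its projective quadric. A
{\it norm-variety} for $\alpha\in K^M_*(K)/2$ is a variety which becomes
$2$-isotropic over precisely those extensions of $K$ where $\alpha$ vanishes.
\end{defi}

We write $\lva b_1,\ldots,b_r\rva$ for the Pfister form
$\bigotimes_i\la 1,-b_i\ra$.

\begin{exa}
\label{Pf}
Let $\operatorname{char}(K)\neq 2$ and $b_1,\ldots,b_r,c\in K^{\times}$. Then
the quadric of the form $\lva b_1,\ldots,b_r\rva\perp\la -c\ra$ is a
norm-variety for $\{b_1,\ldots,b_r,c\}$. Indeed, it is $2$-isotropic if and
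only if it has a rational point (Springer \cite{Sp}), if and only if
$\lva b_1,\ldots,b_r,c\rva$ is hyperbolic (Pfister \cite{Pf}), if and only if
the symbol is zero (Elman--Lam \cite{EL}).
\end{exa}

\begin{thm}
\label{Main}
To every projective variety $X$ over a field $k$ of characteristic not $2$ one
can attach a field of rational functions $k(A)=k(A_1,\ldots,A_N)$ and a pure
symbol $\alpha=\{A_1,\ldots,A_r,f\}\in K^M_*(k(A))/2$ with the following
property. Whatever the extension $L/k$, the variety $X_L$ is $2$-isotropic if
and only if $\alpha|_{L(A)}=0$.
\end{thm}

\noindent{\it Proof.}
We pass from $X$ to a quadratic form, and then write down the symbol in terms
of the coefficients of this form.

\medskip
\noindent{\bf\underline{Step 1}:} From a variety to a quadratic form.

The following version of \cite[Theorem 3]{CTL} is the tool for both steps.
Allowing an ambient scheme $Z$ in it lets us treat one variable at a time.

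\begin{thm}[Colliot-Th\'el\`ene--Levine]
\label{CTL}
Let $Z$ be a closed subscheme of a projective space over a field $K$, let
$g_0,\ldots,g_m$ be quadratic forms over $K$ in the homogeneous coordinates,
and let $t_1,\ldots,t_m$ be independent variables. Then
$Z\cap\{g_0+t_1g_1+\ldots+t_mg_m=0\}$ is $2$-isotropic over
$K(t_1,\ldots,t_m)$ if and only if the base set $Z\cap\{g_0=\ldots=g_m=0\}$ is
$2$-isotropic over $K$.
\end{thm}

\begin{proof}
The ``if'' part is clear. For the converse we may assume that $m=1$: in
general, apply this case to the variable $t_m$ over $K(t_1,\ldots,t_{m-1})$,
replace $Z$ by $Z\cap\{g_m=0\}$, and repeat.

So, let $Z\cap\{g_0+tg_1=0\}$ have a point over an extension $E/K(t)$ of odd
degree. Let $C$ be the regular projective curve over $K$ with function field
$E$. Our point extends to a $K$-morphism $h:C\to Z$. The forms $g_0,g_1$ pull
back to sections $\gamma_0,\gamma_1$ of $h^*O(2)$, with $\gamma_0=-t\gamma_1$.
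The divisor of poles $D$ of the function $t$ has degree $[E:K(t)]$ over $K$,
which is odd.

If $\gamma_1=0$, then $\gamma_0=0$ too, and we put $D'=D$. Otherwise, put
$D'=\operatorname{div}(\gamma_1)-D$. This divisor has degree
$2\deg h^*O(1)-\deg D$, and its multiplicity at a closed point $c$ is
$$
\ord_c\gamma_1+\min(\ord_ct,0)=\min(\ord_c\gamma_0,\ord_c\gamma_1).
$$
In both cases $D'$ has odd degree and is supported on the common zeros of
$\gamma_0$ and $\gamma_1$. So one of these zeros has odd degree over $K$, and
$h$ maps it to the base set.
\end{proof}

Choose a projective embedding of $X$. Multiplying the equations of $X$ by all
monomials of suitable degrees, we may assume that they have the same even
degree $2d$. Under the $d$-th Veronese embedding they become quadratic, and the
Veronese variety is itself an intersection of quadrics. Hence
$X=\{q_0=\ldots=q_m=0\}\subset\pp^{n-1}$, for some quadratic forms $q_l$ over
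$k$. Diagonalise their generic combination over $k(u)=k(u_1,\ldots,u_m)$:
$$
q=q_0+u_1q_1+\ldots+u_mq_m\cong\la a_1,\ldots,a_n\ra,\qquad a_i\in k(u).
$$
Some of the $a_i$ may be zero. By Theorem \ref{CTL}, for every $L/k$,
\begin{equation}
\label{Xq}
X_L\text{ is $2$-isotropic}\quad\Leftrightarrow\quad
q_{L(u)}\text{ is $2$-isotropic}.
\end{equation}

\medskip
\noindent{\bf\underline{Step 2}:} From a quadratic form to a symbol.

Take variables $s_1,\ldots,s_n,t_1,\ldots,t_n$. Let $M$ be the set of all
square-free monomials in them (including $1$) other than the $n^2$ monomials
$t_is_j$. Take one more variable $v_{\mu}$ for each $\mu\in M$.

\begin{claim}
\label{formula}
Let $F$ be a field of characteristic not $2$, let $a_1,\ldots,a_n\in F$ be
arbitrary, and put
$$
f=\sum_{i=1}^n\frac{(s_i+t_i-a_i)^2}{s_it_i}
+\sum_{\mu\in M}\frac{v_{\mu}^2}{\mu}-4\ \in F(s,t,v)^{\times}.
$$
Then $q=\la a_1,\ldots,a_n\ra$ is $2$-isotropic over $F$ if and only if the
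symbol
$$
\alpha=\{-s_1,\ldots,-s_n,-t_1,\ldots,-t_n,f\}\in K^M_{2n+1}(F(s,t,v))/2
$$
is zero.
\end{claim}

\begin{proof}
The Pfister form $\pi=\lva -s_1,\ldots,-s_n,-t_1,\ldots,-t_n\rva$ is the
diagonal form whose coefficients are all the square-free monomials in $s,t$:
$$
\pi(w,y)=\sum_{i,j}t_is_jw_{ij}^2+\sum_{\mu\in M}\mu y_{\mu}^2.
$$
Add a coordinate $z$ and consider, over $F(s,t,v)$, the quadratic form
$$
\Phi(w,y,z)=\pi(w,y)-z\sum_i(s_i+t_i-a_i)w_{ii}
+z\sum_{\mu\in M}v_{\mu}y_{\mu}+z^2.
$$
Completing the squares in $w_{ii}$ and $y_{\mu}$ gives
$\Phi\cong\pi\perp\la -f/4\ra\cong\pi\perp\la -f\ra$. By Example \ref{Pf}, we
have to show that $q$ is $2$-isotropic if and only if $\Phi$ is.

($\Rightarrow$) Let $x\neq 0$ be a zero of $q$ over an extension $E/F$ of odd
degree. Put $S=\sum s_ix_i^2$, $T=\sum t_ix_i^2$ and $w_{ij}=x_ix_j$. Then
$w\neq 0$, and over $E(s,t,v)$ we have
$$
\Phi(w,0,T)=TS-T\bigl(S+T-q(x)\bigr)+T^2=T\,q(x)=0.
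$$

($\Leftarrow$) Suppose that $q$ is $2$-anisotropic. Each of the forms below is
then $2$-anisotropic by Theorem \ref{CTL} (with $Z$ the whole projective
space), because its base set is.

\begin{itemize}
\item[(a)] The form
$$
\psi(w,z)=z^2+\sum_js_j\Bigl(\sum_ia_iw_{ij}^2-zw_{jj}\Bigr)
\quad\text{over }F(s).
$$
At a point of the base set we have $z=0$. So $w\neq 0$, and $q$ vanishes on
every column of $w$.

\item[(b)] The form
$$
\Phi(w,0,z)=\psi(w,z)+\sum_i(t_i-a_i)\Bigl(\sum_js_jw_{ij}^2-zw_{ii}\Bigr)
\quad\text{over }F(s,t).
$$
Here the $t_i-a_i$ are independent variables over $F(s)$, and the base set lies
in the quadric $\psi=0$.

\item[(c)] The form $\pi$ over $F(s,t)$. It is obtained from $\la 1\ra$ by
repeatedly passing from a form $\rho$ to $\rho(x)+\tau\rho(x')$, with a new
variable $\tau$. At a point of the base set, one of $x,x'$ is a non-trivial
zero of $\rho$.

\item[(d)] The form
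$$
\Phi(w,y,z)=\Bigl(\Phi(w,0,z)+\sum_{\mu\in M}\mu y_{\mu}^2\Bigr)
+\sum_{\mu\in M}v_{\mu}\cdot zy_{\mu}\quad\text{over }F(s,t)(v).
$$
At a point of the base set, either $y=0$ and $\Phi(w,0,z)=0$, or $z=0$ and
$\pi(w,y)=0$. By (b) and (c), no such point has odd degree over $F(s,t)$.
\end{itemize}
Thus $\Phi$ is $2$-anisotropic, as required.
\end{proof}

Now let $k(A)=k(u,s,t,v)$, with $-s_i$ and $-t_i$ as the first $r=2n$
generators, and let $\alpha$ be the symbol of Claim \ref{formula} for the form
$q$ of Step 1. For any $L/k$, the equivalence (\ref{Xq}) and the Claim for
$F=L(u)$ give
$$
X_L\text{ is $2$-isotropic}\quad\Leftrightarrow\quad
q_{L(u)}\text{ is $2$-isotropic}\quad\Leftrightarrow\quad
\alpha|_{L(A)}=0.
$$
This completes the proof of Theorem \ref{Main}.\hfill$\square$

\begin{rem}
As in \cite{VPS}, $X$ may be any projective scheme over $k$. Since Claim
\ref{formula} allows degenerate forms, the smoothness of the intermediate
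quadric does not have to be discussed.
\end{rem}

\begin{rem}
The device in (d), a linear system whose base set is a union of two quadrics,
is taken from \cite[Section 3]{VPS}, where it serves to derive the
Representation Theorem. The price of having a formula is the size of the
symbol: for a form of dimension $n$ its degree is $2n+1$, while the tower of
\cite{VPS} gives $n-1$.
\end{rem}

\section{Some consequences}
\label{three}

The form $\pi$ depends only on the number $n$, so all the information about $X$
is carried by the one function $f$. The theorem can therefore be restated in
terms of the values of a generic Pfister form.

\begin{cor}
In the notation of the proof of Theorem \ref{Main}, for any $L/k$, the variety
$X_L$ is $2$-isotropic if and only if $\pi$ represents $f$ over $L(A)$.
\end{cor}

\begin{proof}
By Theorem \ref{Main} and Example \ref{Pf}, $X_L$ is $2$-isotropic if and only
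if $\pi\perp\la -f\ra$ has a non-trivial zero over $L(A)$. The last coordinate
of such a zero cannot vanish, by the argument of (c) with $L(u,v)$ in place of
$F$.
\end{proof}

The applications to the $2$-equivalence of field extensions and to the
numerical equivalence of cycles in \cite[Proposition 4.2, Theorem 4.4]{VPS} use
only the statement of the main theorem. Hence the symbols produced in their
proofs may also be chosen so that all entries but the last are independent
variables.

\begin{thebibliography}{99}

\bibitem{CTL} J.-L.~Colliot-Th\'el\`ene, M.~Levine, {\it Une version du
th\'eor\`eme d'Amer et Brumer pour les z\'ero-cycles}, in: Quadratic Forms,
Linear Algebraic Groups, and Cohomology, Dev. Math. {\bf 18}, Springer, 2010;
arXiv:0911.4644.

\bibitem{EL} R.~Elman, T.~Y.~Lam, {\it Pfister forms and K-theory of fields},
J. Algebra {\bf 23} (1972), 181--213.

\bibitem{Ho} D.~W.~Hoffmann, {\it Isotropy of quadratic forms over the function
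field of a quadric}, Math. Z. {\bf 220} (1995), 461--476.

\bibitem{Pf} A.~Pfister, {\it Multiplikative quadratische Formen}, Arch. Math.
{\bf 16} (1965), 363--370.

\bibitem{Ro} M.~Rost, {\it Norm varieties and algebraic cobordism}, Proceedings
of the ICM (Beijing, 2002), Vol.~II, 77--85.

\bibitem{Sp} T.~A.~Springer, {\it Sur les formes quadratiques d'indice z\'ero},
C. R. Acad. Sci. Paris {\bf 234} (1952), 1517--1519.

\bibitem{kerM} A.~Vishik, {\it On the kernels in Milnor's K-theory under
function field extensions}, Statement 2; cited after \cite[Claim 2.6]{VPS}.

\bibitem{VPS} A.~Vishik, {\it Varieties and pure symbols}, arXiv:2509.00592.

\bibitem{BSPS} A.~Vishik, {\it The Balmer spectrum of Voevodsky motives and
pure symbols}, arXiv:2509.00584.

\bibitem{BP} A.~Vishik, {\it On the numerical triviality of $BP$-cycles},
arXiv:2601.07955.

\bibitem{VoMil} V.~Voevodsky, {\it Motivic cohomology with
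$\mathbb{Z}/2$-coefficients}, Publ. Math. IH\'ES {\bf 98} (2003), 59--104.

\bibitem{VoZl} V.~Voevodsky, {\it On motivic cohomology with
$\mathbb{Z}/l$-coefficients}, Ann. of Math. {\bf 174} (2011), 401--438.

\end{thebibliography}

\end{document}
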